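\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of the zero-viscosity limit]{A short proof of the zero-viscosity limit for the chemotaxis-Navier-Stokes equations with the Navier-slip boundary condition}
\author{Claude}
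\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swimming bacteria, the oxygen they consume and the water that carries both are modelled by the chemotaxis-Navier-Stokes equations. Near a slip wall, a boundary layer forms when the viscosity and the oxygen diffusivity, both equal to $\eps^2$, are small. Li, Shi and Wang showed that in the half-plane an approximate solution obeying certain conormal bounds lies within $O(\eps^{3/2})$ of an exact one. We give a short proof of their theorem from one linear estimate, one product inequality and the contraction principle. It yields existence, uniqueness and the rate together, on the whole time interval of the approximate solution. Two dissipation bounds in the original statement are printed without a factor $\eps$ that is present in the original proof. We restore this factor and show that it is necessary.
\end{abstract}

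\maketitle

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 35Q92; Secondary 35B25, 35Q30, 76D10.

\tableofcontents

\section{Introduction}

Aerobic bacteria swim up the gradient of the oxygen they consume, and their weight sets the surrounding water in motion. The resulting layers and plumes were observed by Dombrowski et al.~\cite{D2004}. Tuval et al.~\cite{T2005} modelled them by coupling equations of Keller-Segel type \cite{KS1970} to the Navier-Stokes equations. It is natural to ask how this model behaves near a wall when the dissipation is weak.

For the fluid alone, the answer depends on the boundary condition. Under the no-slip condition, Prandtl's expansion was justified by Sammartino and Caflisch \cite{SC1998} for analytic data. Under a Navier condition the layer is weaker. Iftimie and Sueur \cite{IS2011} justified an expansion with a linear layer of small amplitude, Gie and Kelliher \cite{GK2012} built explicit correctors, and Masmoudi and Rousset \cite{MR2012} obtained uniform bounds in conormal Sobolev spaces. For slip lengths that depend on the viscosity, see Tao, Wang and Zhang \cite{TWZ2020}.

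\subsection{Singular limits in chemotaxis}

\subsubsection{Models without a fluid}
Hou and Wang \cite{HW2019} proved the convergence of boundary layers for the Keller-Segel system with singular sensitivity in the half-plane. Carrillo, Hong and Wang \cite{CHW2024} treated the boundary conditions of \cite{T2005} in one dimension.

\subsubsection{Models with a fluid}
Zhang \cite{Z2016} let the viscosity vanish under Navier conditions, with the oxygen diffusivity fixed. Hou \cite{H2025} let the oxygen diffusivity vanish, with the viscosity fixed. The simultaneous limit is the subject of Li, Shi and Wang \cite{LSW}. It was later studied for logarithmic sensitivity in \cite{WWZ2026,WZ2026}. In both \cite{LSW} and \cite{WZ2026} the error is controlled by a series of nonlinear energy estimates with an inhomogeneous boundary condition.

\subsection{The simultaneous limit in the half-plane}

The system of \cite{LSW}, posed on $\R^2_+=\{(x,y):y>0\}$ with $e_2=(0,1)$, is
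\begin{equation}\label{CNS}
\left\{
\begin{aligned}
&\partial_t n^\eps+u^\eps\cdot\nabla n^\eps-\Delta n^\eps+\nabla\cdot(n^\eps\nabla c^\eps)=0,\\
&\partial_t c^\eps+u^\eps\cdot\nabla c^\eps-\eps^2\Delta c^\eps+c^\eps n^\eps=0,\\
&\partial_t u^\eps+u^\eps\cdot\nabla u^\eps-\eps^2\Delta u^\eps+\nabla p^\eps-n^\eps e_2=0,\qquad \nabla\cdot u^\eps=0,\\
&\partial_y n^\eps=\partial_y c^\eps=\partial_y u_1^\eps=u_2^\eps=0\quad\text{on } y=0,\\
&(n^\eps,c^\eps,u^\eps)|_{t=0}=(n_{in},c_{in},u_{in}),
\end{aligned}
\right.
\end{equation}
where $u_{in}$ is tangent to the wall. Their main theorem \cite[Theorem 2.2]{LSW} takes as its hypothesis a list of bounds on an approximate solution, and concludes that \eqref{CNS} has a solution at distance $O(\eps^{3/2})$. We reprove it under the same hypothesis, using no result of \cite{LSW}. The proof rests on three observations.
\begin{enumerate}
\item The approximate velocity crosses the wall with speed $O(\eps^2)$. An explicit corrector removes this flux. After that no boundary integral appears, and the pressure is never estimated.
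\item Only three terms of the linearized system need an integration by parts. All the others are bounded directly.
\item Every nonlinear term is a product in one Banach algebra, and so the nonlinearity has norm $O(\eps^{-1})$. As the source is $O(\eps^{3/2})$, the contraction principle applies.
\end{enumerate}
This replaces the five nonlinear energy inequalities of \cite[Propositions 3.1--3.5]{LSW}, the ten trilinear bounds of \cite[Lemmas 5.5--5.7]{LSW} and the Neumann problem for the pressure.

Several ingredients are borrowed. The norms and, up to the corrector, the energy are those of \cite{LSW}, which builds on \cite{MR2012}. The use of Hardy's inequality, the div-curl argument and the idea of bounding $n$ in $L^\infty$ through $\partial_t n$ also come from \cite{LSW}; we include their short proofs. Divergence-free correctors are standard, see for instance \cite{GK2012}. Solving for the error by a linear estimate and an iteration is a classical scheme in boundary layer theory, see Gu\`es \cite{G1995}.

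Section \ref{s2} states the theorem. Section \ref{s3} derives it from three propositions, which are proved in Section \ref{s4}. The Appendix concerns only the correction to the printed statement and is not needed for the proof.

We write $\overline g=g|_{y=0}$ and $\curl v=\partial_yv_1-\partial_xv_2$, and $\|\cdot\|_q$ is the norm of $L^q(\R^2_+)$. Constants $C$ do not depend on $\eps\in(0,1]$, while constants $C_\eps$ may.

\section{Error equations, conormal spaces and main results}\label{s2}

\subsection{The equations for the error}

An approximate solution with remainders $(N,K,U)$ is a solution of
\begin{equation}\label{app}
\left\{
\begin{aligned}
&\partial_t n^a+u^a\cdot\nabla n^a-\Delta n^a+\nabla\cdot(n^a\nabla c^a)=-N,\\
&\partial_t c^a+u^a\cdot\nabla c^a-\eps^2\Delta c^a+c^an^a=-K,\\
&\partial_t u^a+u^a\cdot\nabla u^a-\eps^2\Delta u^a+\nabla p^a-n^ae_2=-U,\qquad\nabla\cdot u^a=0,\\
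&\partial_yn^a=\partial_yc^a=\partial_yu_1^a=0,\quad u_2^a=\eps^2f(t,x)\quad\text{on }y=0,
\end{aligned}
\right.
\end{equation}
with the same initial data as \eqref{CNS}. In particular $f|_{t=0}=0$. In terms of the error $(n,c,u,p)=(n^\eps-n^a,c^\eps-c^a,u^\eps-u^a,p^\eps-p^a)$, system \eqref{CNS} reads
\begin{equation}\label{err}
\left\{
\begin{aligned}
&\partial_tn-\Delta n+(u^a+u)\cdot\nabla n+u\cdot\nabla n^a+\nabla\cdot(n^a\nabla c+n\nabla c^a+n\nabla c)=N,\\
&\partial_tc-\eps^2\Delta c+(u^a+u)\cdot\nabla c+u\cdot\nabla c^a+c^an+n^ac+nc=K,\\
&\partial_tu-\eps^2\Delta u+(u^a+u)\cdot\nabla u+u\cdot\nabla u^a+\nabla p-ne_2=U,\qquad\nabla\cdot u=0,\\
&\partial_yn=\partial_yc=\partial_yu_1=0,\quad u_2=-\eps^2f\quad\text{on }y=0,\\
&(n,c,u)|_{t=0}=0.
\end{aligned}
\right.
\end{equation}
We put $\omega=\curl u$.

\subsection{Conormal derivatives and norms}

For $\alpha\in\mathbb N^3$ let
\[
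\partial^\alpha=\partial_t^{\alpha_1}\partial_x^{\alpha_2}\psi^{\alpha_3}\partial_y^{\alpha_3},\qquad \psi(y)=\frac{y}{8(1+y)},
\]
so that $0<\psi'\le\frac18$. These operators obey the Leibniz rule. With $\alpha^-=\alpha-(0,0,1)$ we have
\begin{equation}\label{comm}
\partial_y\partial^\alpha g=\partial^\alpha\partial_yg+\alpha_3\psi'\,\frac{\partial^\alpha g}{\psi},
\qquad\text{and}\qquad
\frac{\partial^\alpha g}{\psi}=\partial^{\alpha^-}\partial_yg\quad\text{if }\alpha_3\ge1 .
\end{equation}
At each time, set
\[
\|g\|_{Y^{l,m}}^2=\sum_{\alpha_1\le l,\,|\alpha|\le m}\|\partial^\alpha g\|_2^2,\qquad
\|g\|_{Y^{l,m}_\infty}^2=\sum_{\alpha_1\le l,\,|\alpha|\le m}\|\partial^\alpha g\|_\infty^2,
\]
and $\|g\|_{Y^1}^2=\|g\|_2^2+\|\partial_tg\|_2^2$. The weight used in \cite{LSW} is comparable to ours, so it gives equivalent norms. We abbreviate
\[
Y=Y^{1,2},\qquad Y_\infty=Y^{1,2}_\infty,\qquad \|g\|_X^2=\|g\|_Y^2+\|\nabla g\|_Y^2 .
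\]
The index set of $Y$ is $I=\{\alpha:\alpha_1\le1,\ |\alpha|\le2\}$, and its inner product is $\langle\cdot,\cdot\rangle_Y$. By the Leibniz rule,
\begin{equation}\label{mult}
\|gh\|_Y\le C\|g\|_{Y_\infty}\|h\|_Y .
\end{equation}

\subsection{Main results}

The hypothesis of \cite[Theorem 2.2]{LSW} is that the following bounds, listed in \cite[Proposition 2.1]{LSW}, hold.\footnote{In that list the two $L^2_tY^1$ norms in \eqref{H3} carry a stray square. The bound given for them in \cite[Proposition 6.10]{LSW} is $O(\eps^2)$, which is stronger than \eqref{H3}.}

\begin{assumption}\label{ass}
On an interval $[0,T]$ independent of $\eps$, we have $f=\partial_xF$ and
\begin{gather}
\|n^a\|_{L^\infty_tY^{1,3}_\infty}+\|\partial_yn^a\|_{L^\infty_tY^{1,2}_\infty}+\|(c^a,u^a)\|_{L^\infty_tY^{1,4}_\infty}+\|\partial_y(c^a,u^a)\|_{L^\infty_tY^{1,3}_\infty}\le C,\label{H1}\\
\|\partial_y^2(c^a,u^a)\|_{L^2_tY}\le C\eps^{-1/2},\label{H2}\\
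\|(N,\nabla K,\curl U)\|_{L^2_tY}+\|(K,U)\|_{L^2_tY^1}\le C\eps^{3/2},\label{H3}\\
\|fe^{-y}\|_{L^\infty_tY^{2,5}}+\|Fe^{-y}\|_{L^\infty_tY^{2,2}}\le C.\label{H4}
\end{gather}
\end{assumption}

\begin{theorem}\label{main}
Under Assumption \ref{ass} there are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, problem \eqref{err} has a solution on all of $[0,T]$ with
\begin{equation}\label{est}
\begin{aligned}
\|n\|_{L^\infty_tY^{1,2}}+\|\nabla n\|_{L^2_tY^{1,2}}&\le C\eps^{3/2},\\
\|c\|_{L^\infty_tY^{1,2}}+\|\nabla c\|_{L^\infty_tY^{1,2}}+\eps\|\nabla^2c\|_{L^2_tY^{1,2}}&\le C\eps^{3/2},\\
\|u\|_{L^\infty_tY^{1,2}}+\|\omega\|_{L^\infty_tY^{1,2}}+\eps\|\nabla\omega\|_{L^2_tY^{1,2}}&\le C\eps^{3/2}.
\end{aligned}
\end{equation}
It is the only solution for which these norms are finite. Moreover,
\begin{equation}\label{sup}
\sup_{0\le t\le T}\|(n,c,u)(t)\|_{L^2\cap L^\infty}\le C\eps^{3/2}.
\end{equation}
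\end{theorem}

Adding the approximate solution back gives the statement for the original system.

\begin{corollary}
Under Assumption \ref{ass} and for $0<\eps<\eps_0$, system \eqref{CNS} has exactly one solution on $[0,T]$ whose difference from $(n^a,c^a,u^a)$ satisfies \eqref{est} and \eqref{sup}.
\end{corollary}

\begin{remark}[The factor $\eps$ in the dissipation]\label{factor}
In \cite[Theorem 2.2]{LSW} the norms of $\nabla^2c$ and $\nabla\omega$ are printed without the factor $\eps$. The dissipation functional in the proof \cite[Section 3.2]{LSW} does contain it, so \eqref{est} is what that proof yields.

The factor cannot be removed. Take zero initial data, a nonzero $\phi\in C_c^\infty(\R^2_+)$ and $\Phi=t\phi(x,y/\eps)$. The norms of $\nabla^j\Phi$ in $L^2_tL^2$ and in $L^2_tY$ are of exact order $\eps^{1/2-j}$, and its conormal derivatives are $O(\eps^{-j})$ pointwise. Let $n^a=p^a=F=0$ and
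\[
(c^a,u^a)=(\eps^2\Phi,\,0)\qquad\text{or}\qquad (c^a,u^a)=\big(0,\,\eps^3(\partial_y\Phi,-\partial_x\Phi)\big),
\]
and define the remainders by \eqref{app}. Then Assumption \ref{ass} holds. The exact solution is zero, so the error is $-(0,c^a,u^a)$. Hence $\|\nabla^2c\|_{L^2_tY}$ in the first case, and $\|\nabla\omega\|_{L^2_tY}$ in the second, is of exact order $\eps^{1/2}$. The Appendix shows that the obstruction for $\nabla\omega$ also occurs for the matched expansion of \cite{LSW}. We make no claim about the unweighted norm of $\nabla^2c$ for that particular expansion.
\end{remark}

\begin{remark}[What the proof uses]
The form of the approximate solution plays no role, and $T$ is never reduced. The argument works whenever the source $R$ defined below satisfies $\|R\|_\cS=o(\eps)$.
\end{remark}

\section{Key estimates and proof of the main theorem}\label{s3}

\subsection{Key estimates}

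Let $\chi(y)=e^{-y^3}$, so that $\chi(0)=1$ and $\chi''(0)=0$. Define
\[
w=\eps^2(F\chi',-f\chi),\qquad b=u^a+w,\qquad v=u-w,\qquad\zeta=\curl v .
\]
The fields $w,b,v$ are divergence free, and $\overline{b_2}=0$. The boundary conditions on $u$ become $\overline{v_2}=\overline\zeta=0$. Since $F(0,\cdot)$ is constant and square integrable, $w|_{t=0}=0$.

Put $V=(n,c,v)$ and $q=p+|v|^2/2$. By the identity $v\cdot\nabla v=\zeta\,(v_2,-v_1)+\nabla|v|^2/2$, the equations in \eqref{err} are equivalent to
\begin{equation}\label{abs}
\cL V+AV+Q(V,V)=R,
\end{equation}
where
\[
\cL V=\begin{pmatrix}\partial_tn-\Delta n\\ \partial_tc-\eps^2\Delta c\\ \partial_tv-\eps^2\Delta v+\nabla q\end{pmatrix},\qquad
AV=\begin{pmatrix}b\cdot\nabla n+v\cdot\nabla n^a+\nabla\cdot(n^a\nabla c+n\nabla c^a)\\ b\cdot\nabla c+v\cdot\nabla c^a+c^an+n^ac\\ b\cdot\nabla v+v\cdot\nabla b-ne_2\end{pmatrix},
\]
\[
Q(V,V')=\begin{pmatrix}\nabla\cdot(vn'+n\nabla c')\\ v\cdot\nabla c'+nc'\\ \zeta'\,(v_2,-v_1)\end{pmatrix},\qquad
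R=\begin{pmatrix}N-w\cdot\nabla n^a\\ K-w\cdot\nabla c^a\\ U-(\partial_t-\eps^2\Delta+b\cdot\nabla)w-w\cdot\nabla u^a\end{pmatrix}.
\]

For any triple $V=(n,c,v)$, with $\zeta=\curl v$, define the functions of time
\begin{gather*}
|V|^2=\|n\|_Y^2+\|c\|_X^2+\|v\|_{Y^1}^2+\|\zeta\|_Y^2,\\
D(V)=\|\nabla n\|_Y^2+\eps^2\|\nabla^2c\|_Y^2+\eps^2\|\nabla\zeta\|_Y^2,\qquad [V]^2=|V|^2+D(V).
\end{gather*}
Let $(\cdot,\cdot)$ be the inner product associated with $|\cdot|$. We use two Banach spaces.

The space of sources $\cS$ consists of the triples $S=(S^n,S^c,S^v)$ with $\|S\|_\cS=\int_0^T|S|\,dt<\infty$. Since $|S|$ contains a time derivative, the embedding $W^{1,1}(0,T)\subset C[0,T]$ gives
\begin{equation}\label{trace}
|S|_0^2:=\|(S^n,S^c,\nabla S^c,\curl S^v)(0)\|_{Y^{0,1}}^2+\|S^v(0)\|_2^2\le C\|S\|_\cS^2 .
\end{equation}

The energy space $\cE$ consists of the triples with
\begin{gather*}
\|V\|_\cE^2=\esssup_{[0,T]}|V|^2+\int_0^TD(V)\,dt<\infty,\\
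V|_{t=0}=0,\qquad\nabla\cdot v=0,\qquad\overline{\partial_yc}=\overline{v_2}=\overline\zeta=0 .
\end{gather*}
For $S\in\cS$, we say that $V\in\cE$ solves $\cL V=S$ if the equations hold for some $q$ and $\overline{\partial_yn}=0$. This trace exists because the first equation gives $\partial_y^2n\in L^1_tL^2$.

\begin{proposition}\label{pR}
We have $\|(w,\nabla w)\|_{L^\infty_tX}\le C\eps^2$ and $\|R\|_\cS\le C\eps^{3/2}$.
\end{proposition}

\begin{proposition}\label{pQ}
For $V,V'\in\cE$ we have $|Q(V,V')|\le C\eps^{-1}[V][V']$. Consequently $\|Q(V,V')\|_\cS\le C\eps^{-1}\|V\|_\cE\|V'\|_\cE$. Moreover $Q(V,V')|_{t=0}=0$.
\end{proposition}

\begin{proposition}\label{pL}
The operator $A$ maps $\cE$ into $\cS$. For each $S\in\cS$ the problem $\cL V+AV=S$ has a unique solution $V=GS\in\cE$. It satisfies $\|V\|_\cE\le C\|S\|_\cS$ and, for almost every $t$,
\begin{equation}\label{lin}
|V|^2(t)+\frac12\int_0^tD(V)\le|S|_0^2+\int_0^t\big(C|V|^2+2|S||V|\big).
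\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\textbf{Existence.} The solutions of \eqref{abs} in $\cE$ are the fixed points of the map $V\mapsto GR-GQ(V,V)$. By the three propositions there is $C_1$ with
\[
\|GR\|_\cE\le C_1\eps^{3/2},\qquad\|GQ(V,V')\|_\cE\le C_1\eps^{-1}\|V\|_\cE\|V'\|_\cE .
\]
On the ball $\|V\|_\cE\le2C_1\eps^{3/2}$ the map has Lipschitz constant at most $4C_1^2\eps^{1/2}$. Once this is at most $\frac12$, the map is a contraction of the ball into itself. Let $V$ be its fixed point.

\textbf{Estimates.} The div-curl inequality (Lemma \ref{ldc}) gives $\|v\|_{L^\infty_tX}\le C\eps^{3/2}$. With $u=v+w$ and Proposition \ref{pR} we obtain \eqref{est}, and also $\|u\|_{L^\infty_tX}\le C\eps^{3/2}$. The embedding in Lemma \ref{lprod} then gives \eqref{sup}, since
\[
\|(c,u)\|_\infty\le C\|(c,u)\|_X,\qquad\|n(t)\|_\infty\le\int_0^T\|\partial_tn\|_\infty\le C\|n\|_{L^2_tX}.
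\]

\textbf{Uniqueness.} A second solution with finite norms gives a solution $V'\in\cE$ of \eqref{abs}. Then $W=V-V'$ equals $GS$ with $S=-Q(W,V)-Q(V',W)$. By Proposition \ref{pQ}, $|S|_0=0$ and
\[
2|S||W|\le\tfrac12D(W)+C_\eps\big(1+[V]^2+[V']^2\big)|W|^2 .
\]
The coefficient of $|W|^2$ is integrable in time. So \eqref{lin} and Gronwall's lemma give $W=0$.
\end{proof}

\section{Proofs of the key estimates}\label{s4}

\subsection{Some elementary lemmas}

The inequalities below hold at almost every time. Boundary and divergence conditions are assumed on the whole time interval, so they may be differentiated in $t$.

Let $J_\eta g$ be the convolution in $(x,y)$ of the even or odd extension of $g$ with a radial mollifier supported in the disc of radius $\eta$. In a triple $(n,c,v)$ we extend $n,c,v_1$ evenly and $v_2$ oddly. Then $\partial_yc$ and $\curl v$ are extended oddly, with no singular part on $y=0$. Indeed, only the odd part of a test function acts on them, and it lies in $H^1_0(\R^2_+)$. If $\nabla\cdot v=0$ and $\overline{v_2}=0$, the extension of $v$ is divergence free.

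\begin{lemma}\label{lmol}
If $g\in Y$, then $\|J_\eta g\|_Y\le C\|g\|_Y$, and $J_\eta g\to g$ in $Y$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Since $\partial_t$ and $\partial_x$ commute with $J_\eta$, it suffices to consider $\psi^k\partial_y^k$. Where $y<2\eta$, put the derivatives on the mollifier and use $\psi\le\eta$. Where $y>2\eta$, put them on $g$ and use $\psi(y)\le2\psi(y')$ for $|y-y'|\le\eta$. For $\eta<r\le\infty$, Young's inequality gives
\[
\|\psi^k\partial_y^kJ_\eta g\|_{L^2(0<y<2r)}\le C\|(g,\psi^k\partial_y^kg)\|_{L^2(0<y<3r)} .
\]
The case $r=\infty$ is the bound. The right side tends to zero with $r$, and on $y>2r$ the convergence is classical.
\end{proof}

\begin{lemma}\label{libp}
Let $g$ and $H=(H_1,H_2)$ lie in $X$, with $\overline g=0$ or $\overline{H_2}=0$. Then
\[
\big|\langle\nabla\cdot H,g\rangle_Y+\langle H,\nabla g\rangle_Y\big|\le\tfrac12\|H\|_Y\|\nabla g\|_Y .
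\]
In particular, if $g,\nabla g\in X$ and either $\overline g=0$ or $\overline{\partial_yg}=0$, then
\begin{equation}\label{coer}
-\langle\Delta g,g\rangle_Y\ge\tfrac12\|\nabla g\|_Y^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\in I$, the functions $\partial^\alpha g$ and $\partial^\alpha H$ lie in $H^1$ by \eqref{comm}. The product $\partial^\alpha H_2\,\partial^\alpha g$ has zero trace. This is the hypothesis if $\alpha_3=0$, and it follows from $\partial^\alpha g/\psi\in L^2$ if $\alpha_3\ge1$. So $\nabla\cdot(\partial^\alpha H\,\partial^\alpha g)$ has integral zero, and \eqref{comm} gives
\[
\langle\nabla\cdot H,g\rangle_Y+\langle H,\nabla g\rangle_Y=-\sum_{\alpha\in I,\ \alpha_3\ge1}\int_{\R^2_+}2\alpha_3\psi'\,\partial^\alpha H_2\,\partial^{\alpha^-}\partial_yg .
\]
Now use $2\alpha_3\psi'\le\frac12$ and the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{ldc}
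If $\nabla\cdot v=0$, $\overline{v_2}=0$ and $\zeta=\curl v$, then $\|v\|_X\le C(\|v\|_{Y^1}+\|\zeta\|_Y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lmol} we may replace $v$ by $J_\eta v$. Since $\Delta v_2=-\partial_x\zeta$, \eqref{coer} gives $\frac12\|\nabla v_2\|_Y^2\le-\langle\zeta,\partial_xv_2\rangle_Y$. Hence $\|\nabla v_2\|_Y\le2\|\zeta\|_Y$. Finally, $\nabla v_1=(-\partial_yv_2,\zeta+\partial_xv_2)$ and $\|v\|_Y\le\|v\|_{Y^1}+\|\nabla v\|_Y$.
\end{proof}

We record two consequences for $V\in\cE$. The first is
\begin{equation}\label{VX}
\|V\|_X\le C\big(|V|+\|\nabla n\|_Y\big)\le C[V].
\end{equation}
The second is that $V$, $\nabla V$ and $\nabla^2c$ lie in $H^1(0,T;L^2)$, so that
\begin{equation}\label{zero}
(V,\nabla V,\nabla^2c)(t)\to0\quad\text{in }L^2\text{ as }t\to0 .
\end{equation}

\subsection{Product and transport estimates in conormal spaces}

\begin{lemma}\label{lprod}
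We have $\|\partial^\beta g\|_\infty\le C\|g\|_X$ for $|\beta|\le1$, and
\[
\|gh\|_Y\le C\|g\|_X\|h\|_Y,\qquad\|gh\|_X\le C\|g\|_X\|h\|_X .
\]
\end{lemma}

\begin{proof}
For $\beta\in I$, the trace inequality and \eqref{comm} give
\[
\|\partial^\beta g\|_{L^\infty_yL^2_x}\le C\|\partial^\beta g\|_{H^1}\le C\|g\|_X .
\]
If $|\beta|\le1$, this also applies to $\partial_x\partial^\beta g$, and $H^1(\R)\subset L^\infty(\R)$ gives the first claim.

Next consider a term $\partial^\beta g\,\partial^\gamma h$ with $\beta+\gamma\in I$. If $|\beta|\le1$, we use the first claim. Otherwise $\gamma=0$, and
\[
\|h\,\partial^\beta g\|_2\le\|\partial^\beta g\|_{L^\infty_yL^2_x}\|h\|_{L^2_yL^\infty_x}\le C\|g\|_X\|h\|_Y .
\]
This proves the second claim. The third follows from $\nabla(gh)=g\nabla h+h\nabla g$.
\end{proof}

\begin{lemma}\label{ltr}
Let $a$ be a vector field with $\nabla\cdot a=0$ and $\overline{a_2}=0$. Then

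\textup{(a)} $\|a\cdot\nabla g\|_Y\le C\|a\|_X\|g\|_{Y^{1,3}_\infty}$;

\textup{(b)} $|\langle a\cdot\nabla g,g\rangle_Y|\le C\|(a,\nabla a)\|_{Y_\infty}\|g\|_Y^2$ for $g\in X$.
\end{lemma}

\begin{proof}
For $\beta\in I$ we have
\begin{equation}\label{hardy}
\|\partial^\beta a_2/\psi\|_2\le C\|a\|_X,\qquad\|\partial^\beta a_2/\psi\|_\infty\le C\|(a,\nabla a)\|_{Y_\infty}.
\end{equation}
If $\beta_3\ge1$, this is \eqref{comm}. If $\beta_3=0$, it follows from $1/\psi=8+8/y$ and Hardy's inequality $\|h/y\|_r\le2\|\partial_yh\|_r$, valid for $\overline h=0$ and $r=2,\infty$.

For $\alpha\in I$, the Leibniz rule gives
\[
\partial^\alpha(a\cdot\nabla g)=\sum_{\beta+\gamma=\alpha}\binom\alpha\beta\Big(\partial^\beta a_1\,\partial^{\gamma+(0,1,0)}g+\frac{\partial^\beta a_2}{\psi}\,\partial^{\gamma+(0,0,1)}g\Big),
\]
and (a) follows. For (b), the terms with $\beta\ne0$ contain only derivatives of $g$ indexed by $I$, so \eqref{hardy} bounds them. By \eqref{comm}, the term with $\beta=0$ equals
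\[
a\cdot\nabla\partial^\alpha g-\alpha_3\psi'\,\frac{a_2}\psi\,\partial^\alpha g .
\]
Its first part is orthogonal to $\partial^\alpha g$ in $L^2$, and \eqref{hardy} bounds the second.
\end{proof}

\subsection{The proofs of Propositions \ref{pR}--\ref{pL}}

\begin{proof}[Proof of Proposition \ref{pR}]
By \eqref{H4}, every derivative $\partial_t^j\partial_x^k\partial_y^lw$ with $j\le2$ is $O(\eps^2)$ in $L^\infty_tL^2$ if $j+k\le5$, and hence in $L^\infty$ if $j+k\le4$. This gives the bound on $w$. Together with \eqref{H1}, it also gives
\begin{equation}\label{coef}
\|(n^a,\nabla n^a,c^a,b)\|_{L^\infty_tY_\infty}+\|(\nabla c^a,\nabla u^a,\nabla b)\|_{L^\infty_tY^{1,3}_\infty}\le C .
\end{equation}
By \eqref{mult}, the terms $w\cdot\nabla n^a$ and $(\partial_t-\eps^2\Delta+b\cdot\nabla)w$ are $O(\eps^2)$ in $L^\infty_tY$ and $L^\infty_tX$ respectively. For $g=c^a$ or $g=u^a$, the only second derivative of $g$ not covered by \eqref{coef} is $\partial_y^2g$. So \eqref{H2} gives
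\[
\|w\cdot\nabla g\|_{L^2_tX}\le C\eps^2\big(1+\|\partial_y^2g\|_{L^2_tY}\big)\le C\eps^{3/2}.
\]
Finally, $\|(N,K,U)\|_\cS\le C\eps^{3/2}$ by \eqref{H3} and $\|K\|_Y\le\|K\|_{Y^1}+\|\nabla K\|_Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pQ}]
By Lemma \ref{lprod} and \eqref{VX},
\begin{align*}
|Q(V,V')|&\le C\big\|\big(vn',\ n\nabla c',\ v\cdot\nabla c',\ nc',\ v\zeta'\big)\big\|_X\\
&\le C\|V\|_X\|(n',c',\nabla c',\zeta')\|_X\le C\eps^{-1}[V][V'] .
\end{align*}
The Cauchy-Schwarz inequality in time gives the bound in $\cS$. By \eqref{zero}, $Q(V,V')(t)\to0$ in $L^1$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pL}]
\textbf{Step I. The operator $\cL$.} We claim that for $S\in\cS$ the problem $\cL V=S$ has a unique solution $V=G_0S\in\cE$, and that
\begin{equation}\label{free}
|V|^2(t)+\int_0^tD(V)\le|S|_0^2+2\int_0^t(S,V).
\end{equation}
Uniqueness follows from the $L^2$ energy identities for the heat and Stokes equations.

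For existence, first replace $S$ by $J_\eta S$, which lies in $W^{1,1}(0,T;H^k(\R^2))$ for every $k$. With $\mathbb P$ the Leray projection on $\R^2$, set $\nabla q=S^v-\mathbb PS^v$ and
\[
V(t)=\int_0^t\big(e^{(t-s)\Delta}S^n,\ e^{\eps^2(t-s)\Delta}S^c,\ e^{\eps^2(t-s)\Delta}\mathbb PS^v\big)(s)\,ds .
\]
Then $V\in W^{2,1}(0,T;H^k(\R^2))$ for every $k$, and $\cL V=S$. The boundary conditions hold because $V$ has the same parities in $y$ as $S$.

Each of the functions $g=n,c,\partial_xc,\partial_yc,\zeta$ is even or odd. It solves $\partial_tg-\nu\Delta g=h$, where $h=S^n,S^c,\partial_xS^c,\partial_yS^c,\curl S^v$ respectively, and $\nu=1$ for $n$ and $\nu=\eps^2$ otherwise. So \eqref{coer} gives
\[
\frac d{dt}\|g\|_Y^2+\nu\|\nabla g\|_Y^2\le2\langle h,g\rangle_Y .
\]
The energy identities for $v$ and $\partial_tv$ give $\frac d{dt}\|v\|_{Y^1}^2\le2\langle S^v,v\rangle_{Y^1}$. At $t=0$ we have $V=0$ and $\partial_tV=(S^n,S^c,\mathbb PS^v)$, so $|V|(0)\le|S|_0$. Summing and integrating yields \eqref{free}. With \eqref{trace}, it follows that $\|V\|_\cE\le C\|S\|_\cS$.

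For general $S$, Lemma \ref{lmol} and dominated convergence give $J_\eta S\to S$ in $\cS$. The last bound, applied to differences, shows that the corresponding solutions converge in $\cE$. By the first equation, $n$ also converges in $L^1_tH^2$. So the limit solves $\cL V=S$ and satisfies \eqref{free}, and $G_0:\cS\to\cE$ is bounded.

\textbf{Step II. The operator $A$.} We claim that for $V\in\cE$,
\begin{equation}\label{A}
2|(AV,V)|\le\tfrac12D(V)+C|V|^2,\qquad\|AV\|_\cS\le C_\eps\|V\|_\cE,\qquad AV|_{t=0}=0 .
\end{equation}
Let $H=n^a\nabla c+n\nabla c^a$. For $j\in\{x,y\}$,
\begin{align*}
(AV)^n&=\nabla\cdot H+\{b\cdot\nabla n+v\cdot\nabla n^a\},\\
\partial_j(AV)^c&=b\cdot\nabla\partial_jc+\{v\cdot\nabla\partial_jc^a+\partial_jb\cdot\nabla c+\partial_jv\cdot\nabla c^a+\partial_j(c^an+n^ac)\},\\
\curl(AV)^v&=b\cdot\nabla\zeta+\{v\cdot\nabla\curl b+\partial_xn\}.
\end{align*}
By \eqref{coef}, the terms in braces are bounded in $Y$ by $C\|V\|_X$, and so are $(AV)^c$ and $(AV)^v$. Here we use Lemma \ref{ltr}(a) for $v\cdot\nabla\partial_jc^a$ and $v\cdot\nabla\curl b$, and \eqref{mult} for everything else.

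Three terms remain. The flux satisfies $\overline{H_2}=0$. By \eqref{mult} and Lemma \ref{lprod},
\[
\|H\|_Y\le C|V|,\qquad\|H\|_X+\|b\cdot\nabla(\nabla c,\zeta)\|_Y\le C_\eps\big(1+\|\partial_y^2c^a\|_Y\big)[V].
\]
With \eqref{H2} and \eqref{VX}, this proves the second claim in \eqref{A}. Lemmas \ref{libp} and \ref{ltr}(b) give
\[
|\langle\nabla\cdot H,n\rangle_Y|\le C|V|\|\nabla n\|_Y,\qquad
|\langle b\cdot\nabla\partial_jc,\partial_jc\rangle_Y|+|\langle b\cdot\nabla\zeta,\zeta\rangle_Y|\le C|V|^2 .
\]
Hence $|(AV,V)|\le C|V|(|V|+\|\nabla n\|_Y)$ by \eqref{VX}, which proves the first claim. The third holds because $AV(t)\to0$ in the sense of distributions as $t\to0$, by \eqref{zero} and \eqref{coef}.

\textbf{Step III. Conclusion.} Let $\lambda\in[0,1]$, and let $V\in\cE$ solve $\cL V+\lambda AV=S$. Then $V=G_0(S-\lambda AV)$, so \eqref{free} and \eqref{A} give \eqref{lin}. By Gronwall's lemma and \eqref{trace}, $\|V\|_\cE^2\le C\|S\|_\cS^2+C\|S\|_\cS\|V\|_\cE$. Therefore
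\begin{equation}\label{apriori}
\|V\|_\cE\le C\|S\|_\cS,
\end{equation}
uniformly in $\eps$ and $\lambda$. In particular the solution is unique.

For existence we use the method of continuity \cite[Theorem 5.2]{GT}: if the operators on a segment of bounded linear operators on a Banach space are uniformly bounded below, and one endpoint is onto, then so is the other. Consider $L_\lambda=\mathrm{Id}+\lambda AG_0$ on $\cS$. For $Z\in\cS$, the triple $V=G_0Z$ solves $\cL V+\lambda AV=L_\lambda Z$. By \eqref{A} and \eqref{apriori},
\[
\|Z\|_\cS\le\|L_\lambda Z\|_\cS+\|AV\|_\cS\le C_\eps\|L_\lambda Z\|_\cS\qquad(0\le\lambda\le1).
\]
Since $L_0=\mathrm{Id}$, the operator $L_1$ is invertible, and $G=G_0L_1^{-1}$ is the required solution operator.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Appendix}

The examples in Remark \ref{factor} are not matched expansions. Here we show that the factor $\eps$ in front of $\nabla\omega$ is also needed for the expansion of \cite[Section 4]{LSW}. In this appendix we take the existence and regularity of its profiles as given.

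Let $c_{in}=0$ and $u_{in}=0$, and let $n_{in}$ be even in $x$. Let $(n^0,0,u^0)$ solve the equations in \eqref{CNS} with $\eps=0$ and $\overline{\partial_yn^0}=\overline{u^0_2}=0$. Put $a=\overline{u_1^0}$, $\gamma=\overline{\partial_yu_1^0}$ and $z=y/\eps$. The expansion is then
\[
n^a=n^0,\quad c^a=0,\quad u^a=u^0+\Big(\eps\theta,\ \eps^2\int_z^\infty\theta_x\,dz'\Big),\quad F=\int_0^\infty\theta\,dz,
\]
where $\theta(t,x,z)$ solves
\begin{equation}\label{prof}
\theta_t+a\theta_x-za_x\theta_z+a_x\theta=\theta_{zz},\qquad\theta_z|_{z=0}=-\gamma,\qquad\theta|_{t=0}=0 .
\end{equation}
By symmetry, $a,\gamma,\theta,F$ are odd in $x$.

\begin{proposition}\label{sharp}
Suppose that Assumption \ref{ass} holds, that $n^0,u^0,\theta$ are of class $C^4$, and that $\theta$ and its derivatives decay exponentially in $z$. If $\|\nabla\omega\|_{L^2_tL^2}=o(\eps^{1/2})$, then $\partial_x^2n^0(t,0,0)=0$ for all $t\in[0,T]$.
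\end{proposition}

\begin{proof}
Let $\omega^0=\curl u^0$ and $W=\curl u^\eps-\omega^0$. In the variables $(t,x,z)$, with the derivatives of $\omega^0$ evaluated at $y=\eps z$,
\[
W_t+(u_1^\eps W)_x+(\eps^{-1}u_2^\eps W)_z-W_{zz}+(u^\eps-u^0)\cdot\nabla\omega^0=\eps^2(W_{xx}+\Delta\omega^0)-n_x .
\]
By the proof of Theorem \ref{main} and Lemma \ref{lprod}, the functions $n$, $u$, $\partial_xu$ are $O(\eps^{3/2})$ in $L^\infty$. With $P=z\gamma+\theta$ we therefore have, locally uniformly,
\[
u_1^\eps=a+\eps P+o(\eps),\qquad
\eps^{-1}u_2^\eps=-\int_0^z\partial_xu_1^\eps\,dz'=-za_x-\eps\int_0^zP_x\,dz'+o(\eps).
\]
The hypothesis says that $\partial_z\omega=o(\eps)$ in $L^2(dt\,dx\,dz)$. Since $\overline\omega=\eps^2f_x$, we get $W=\theta_z+o(\eps)$ locally in $L^2$.

Insert these expansions into the equation for $W$. The terms of order one cancel, by the $z$-derivative of \eqref{prof}. Dividing by $\eps$ and passing to the limit in distributions, we find
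\[
(P\theta_z)_x-\Big(\theta_z\int_0^zP_x\,dz'\Big)_z+\theta\gamma_x=0 .
\]
Let $\theta_0=\theta|_{z=0}$. Since $\int_0^\infty P\theta_z\,dz=-\gamma F-\theta_0^2/2$, integration in $z$ gives $\gamma f+\theta_0\partial_x\theta_0=0$. Integrating \eqref{prof} in $z$ gives $F_t+af+2a_xF=\gamma$. Differentiating these two identities in $x$ at $x=0$, we obtain
\[
\gamma_xf=-(\partial_x\theta_0)^2\le0,\qquad f_t+3a_xf=\gamma_x\qquad\text{at }x=0 .
\]
Thus $(f^2)_t\le-6a_xf^2$ at $x=0$. As $f|_{t=0}=0$, both $f$ and $\gamma_x$ vanish at $x=0$ for all $t$. On the wall, the equation for $\omega^0$ reads $\gamma_t+a\gamma_x=-\overline{\partial_xn^0}$. Its $x$-derivative at $x=0$ gives the conclusion.
\end{proof}

Now take $n_{in}=x^2y^{2k}e^{-x^2-y^2}$ with $k$ large. These data are compatible with the Neumann condition up to order $k$, and the equation for $n^0$ gives
\[
\partial_t^k\partial_x^2n^0(0,0,0)=\partial_x^2\Delta^kn_{in}(0,0)=2\,(2k)!\neq0 .
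\]
Indeed, the transport term contributes only derivatives of $n_{in}$ of order less than $2k+2$, and these vanish at the origin. By Proposition \ref{sharp}, on no interval $[0,T]$ can the bound $\|\nabla\omega\|_{L^2_tY^{1,2}}\le C\eps^{1/2}$ of Theorem \ref{main} be improved to $o(\eps^{1/2})$.

\begin{thebibliography}{99}

\bibitem{CHW2024} J. A. Carrillo, G. Hong and Z.-A. Wang, Convergence of boundary layers of chemotaxis models with physical boundary conditions I: Degenerate initial data, \emph{SIAM J. Math. Anal.} 56 (2024), 7576--7643.

\bibitem{D2004} C. Dombrowski, L. Cisneros, S. Chatkaew, R. E. Goldstein and J. O. Kessler, Self-concentration and large-scale coherence in bacterial dynamics, \emph{Phys. Rev. Lett.} 93 (2004), 098103.

\bibitem{GK2012} G.-M. Gie and J. P. Kelliher, Boundary layer analysis of the Navier-Stokes equations with generalized Navier boundary conditions, \emph{J. Differential Equations} 253 (2012), 1862--1892.

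\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{G1995} O. Gu\`es, Perturbations visqueuses de probl\`emes mixtes hyperboliques et couches limites, \emph{Ann. Inst. Fourier} 45 (1995), 973--1006.

\bibitem{H2025} Q. Hou, Boundary layer effects induced by the fluid in a chemotaxis-Navier-Stokes system, arXiv:2509.03028.

\bibitem{HW2019} Q. Hou and Z.-A. Wang, Convergence of boundary layers for the Keller-Segel system with singular sensitivity in the half-plane, \emph{J. Math. Pures Appl.} 130 (2019), 251--287.

\bibitem{IS2011} D. Iftimie and F. Sueur, Viscous boundary layers for the Navier-Stokes equations with the Navier slip conditions, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 145--175.

\bibitem{KS1970} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970), 399--415.

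\bibitem{LSW} B. Li, F. Shi and W. Wang, Zero-viscosity limit of the chemotaxis-Navier-Stokes equations with the Navier-slip boundary condition, arXiv:2605.02394.

\bibitem{MR2012} N. Masmoudi and F. Rousset, Uniform regularity for the Navier-Stokes equation with Navier boundary condition, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 529--575.

\bibitem{SC1998} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space, I and II, \emph{Comm. Math. Phys.} 192 (1998), 433--461 and 463--491.

\bibitem{TWZ2020} T. Tao, W. Wang and Z. Zhang, Zero-viscosity limit of the Navier-Stokes equations with the Navier friction boundary condition, \emph{SIAM J. Math. Anal.} 52 (2020), 1040--1095.

\bibitem{T2005} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 2277--2282.

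\bibitem{WWZ2026} H. Wang, W. Wang and L. Zhao, Boundary layer analysis for the 2D chemotaxis-Navier-Stokes system with logarithmic sensitivity, Part I: Well-posedness, arXiv:2608.05940.

\bibitem{WZ2026} H. Wang and L. Zhao, Vanishing viscosity limit for the two-dimensional chemotaxis-Navier-Stokes system with logarithmic sensitivity, arXiv:2609.11027.

\bibitem{Z2016} Z. Zhang, Uniform regularity and vanishing viscosity limit for the chemotaxis-Navier-Stokes system in a 3D bounded domain, arXiv:1609.02275.

\end{thebibliography}

\end{document}
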